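# The Topology of Affine and Doubly Extended Cluster Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the topology of generalized associahedra of affine and doubly extended type. In affine type they are spheres, and they become convex polytopes when the Dehn twist defining them is replaced by a large power. In simply laced doubly extended type we identify the cluster complex, equivariantly for the cluster modular group, with a sphere bundle over the upper half plane and its cusps. This decides three conjectures of Greenberg and Kaufman. Two are true, apart from degenerate cases of rank three. The third holds for $D_4^{(1,1)}$ and $E_7^{(1,1)}$ and fails for $E_6^{(1,1)}$ and $E_8^{(1,1)}$, and we prove the statement that replaces it.

## 1. Introduction

The cluster complex of a finite type cluster algebra is the boundary of a convex polytope [CFZ02]. The cluster complex of a marked surface is contractible or a homotopy sphere [FoST08], and behind this lies the parametrization of decorated Teichmüller space by weighted arc systems [Har86]. The first exceptional types beyond finite type, which include $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$, belong to neither family. This paper finds the polytopes and the Teichmüller parametrization that govern them.

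Greenberg and Kaufman [GK21] place these types in a single family of quivers $T_{\mathbf n,\mathbf w}$. The type is affine, doubly extended or mutation infinite according as $\chi=2-\sum w_i(1-1/n_i)$ is positive, zero or negative. For $\chi\ge0$ they compute the cluster modular group $\Gamma$ and form finite quotients of the cluster complex $\Delta$. In affine type they divide by a Dehn twist $\gamma$, and in doubly extended type by a free normal subgroup $\mathcal N$. Their associahedra are the duals of these quotients. For an algebra of rank $N$ they conjecture:

1. In affine type, $\Delta/\langle\gamma\rangle$ is a sphere.
2. In doubly extended type, $\Delta$ is homotopy equivalent to $S^{N-3}$.
3. In doubly extended type, $\Delta/\mathcal N$ is $S^{N-3}\times S^2$, except for $E_8^{(1,1)}$, where it is $S^7\times S^1\times S^1$.

The first was known in type $A$ [Pen08], and they note that the exceptional types can be checked one at a time. The second was known for $D_4^{(1,1)}$, which is a surface [FoST08]. Our main results are the following.

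**Theorem 1.1.** *For every affine cluster algebra of rank $N$ and every $k\ge1$, the quotient $\Delta/\langle\gamma^k\rangle$ is homeomorphic to $S^{N-1}$. For all sufficiently large $k$ it is the boundary complex of a simplicial polytope.*

**Theorem 1.2.** *The cluster complex is homotopy equivalent to $S^{N-3}$ for every doubly extended cluster algebra of rank $N\geq4$, and for every $T_{\mathbf n,\mathbf w}$ quiver with $\chi<0$ and all $w_i=1$.*

Rank three has to be excluded, because cluster complexes are connected and $S^0$ is not.

The next theorem is the analogue of the parametrization by arc systems. Write $\mathbb H$ for the upper half plane and $\mathbb H^*=\mathbb H\cup\mathbb P^1(\mathbb Q)$.

**Theorem 1.3.** *In types $D_4^{(1,1)},E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$ there is an explicit $\Gamma$-equivariant vector bundle $\mathcal V$ of rank $N-2$ over $\mathbb H^*$, and a continuous equivariant bijection*
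$$\Theta:\Delta\to S(\mathcal V)$$
*onto its sphere bundle. It is a homeomorphism over $\mathbb H$. It induces a homeomorphism $\Delta/\Lambda\cong S(\mathcal V)/\Lambda$ for every subgroup $\Lambda\subset\Gamma$ of finite index.*

**Theorem 1.4.** *Let $\mathcal N$ be the subgroup chosen in [GK21].*

1. *For $D_4^{(1,1)}$ and $E_7^{(1,1)}$, the quotient $\Delta/\mathcal N$ is homeomorphic to $S^3\times S^2$ and $S^6\times S^2$ respectively.*
2. *For $E_6^{(1,1)}$, its fundamental group is the infinite group $\langle a,b,c,d\mid a^3=b^3=c^3=d^3=abcd=1\rangle$.*
3. *For $E_8^{(1,1)}$, it is not a manifold.*

Theorem 5.7 is the corrected form of the third conjecture. For suitable subgroups the quotient is a linear sphere bundle over a modular curve, and we compute its degrees.

We work with the model of these algebras by sheaves on weighted projective lines [BKL10, BG12, FG21]. Its symmetries were used to study $\Gamma$ in [BGJ13]. Embedding a cluster complex by classes in a Grothendieck group is standard, see [IOTW09] and, in affine type, [RS20]. The map $\Theta$ is defined by minimizing a length, as in Kerckhoff's lines of minima [Ker92]. Its use of fractional powers of the Auslander–Reiten translation was suggested by Gepner type stability conditions [Tod14]. The main new ingredient is a Fourier identity, Proposition 5.4, which proves that $\Theta$ is injective.

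We do not treat mutation infinite quivers with some $w_i>1$, and we do not find the least $k$ for which Theorem 1.1 gives a polytope.

### 1.1. Structure of the paper

Section 2 recalls the sheaf model. Section 3 computes the homotopy type when $\chi\le0$. Section 4 treats affine associahedra, and Section 5 proves Theorems 1.3 and 1.4. These sections assume that all $w_i=1$. Section 6 obtains the remaining types by folding.

## 2. Preliminaries on Sheaves and Cluster Complexes

### 2.1. Weighted projective lines

Fix integers $n_1,\dots,n_m\ge2$ and put $N=2+\sum(n_i-1)$. Let $\mathbb X$ be a weighted projective line over $\mathbb C$ with points $\lambda_i$ of weight $n_i$ [GL87]. Its category of coherent sheaves is hereditary, and
$$\operatorname{Ext}^1(E,F)\cong\operatorname{Hom}(F,\tau E)^*,$$
where $\tau$ is the twist by a line bundle of degree $-\chi$. An indecomposable sheaf is a bundle or is torsion. The torsion sheaves at $\lambda_i$ form a tube with $n_i$ simple objects $S_{ij}$, permuted cyclically by $\tau$.

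Let $\mathcal O(c)$ be the pullback of $\mathcal O_{\mathbb P^1}(1)$, and let $\delta$ be the class of an ordinary point. We normalize the degree by $\deg\mathcal O=0$ and $\deg\delta=1$. The slope is $\mu=\deg/\operatorname{rk}$. We write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$.

The space $K=K_0(\mathbb X)\otimes\mathbb R$ has dimension $N$ and carries the Euler form $\langle E,F\rangle=\hom(E,F)-\operatorname{ext}(E,F)$. Let $V\subset K$ be the subspace where rank and degree vanish. It consists of the sums $\sum a_{ij}[S_{ij}]$ with $\sum_ja_{ij}=0$ for each $i$. Give it the inner product $(v,v')=\sum a_{ij}a'_{ij}$. Then $\tau$ is orthogonal on $V$, fixes no nonzero vector, and
$$\langle v,v'\rangle=(v-\tau v,v').\tag{2.1}$$
In particular $\|v\|=\langle v,v\rangle^{1/2}$ is a Euclidean norm.

Let $o$ be the unique class of rank $1$ and degree $0$ with $\langle o,V\rangle=0$. Uniqueness gives $\tau o=o-\chi\delta$. Serre duality then gives $\langle V,o\rangle=0$ and $\langle o,o\rangle=\chi/2$. Writing $x=(\operatorname{rk}x)\,o+(\deg x)\,\delta+v(x)$ with $v(x)\in V$, we obtain
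$$\langle x,y\rangle=\operatorname{rk}x\,\deg y-\deg x\,\operatorname{rk}y+\tfrac\chi2\operatorname{rk}x\,\operatorname{rk}y+\langle v(x),v(y)\rangle.\tag{2.2}$$

Throughout, $G$ is a finite group of automorphisms of $\mathbb X$. It fixes $o$ and $\delta$ and permutes the tubes. It is needed only for folding and may be taken trivial until Section 6.

### 2.2. The cluster complex

A sheaf $E$ is *rigid* if $\operatorname{ext}(E,E)=0$, and *exceptional* if it is also indecomposable. A *tilting sheaf* is a rigid sum of $N$ distinct exceptional sheaves.

**Theorem 2.1** ([BKL10, BG12, FG21]). *The cluster complex $\Delta$ of $T_{\mathbf n,\mathbf 1}$ has the exceptional sheaves as vertices, and a set of them is a simplex when its sum is rigid. The facets are the tilting sheaves. The quiver of a facet is that of its endomorphism algebra in the cluster category $D^b(\mathbb X)/\tau^{-1}[1]$.*

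*Two adjacent facets $R\oplus E$ and $R\oplus E'$ are related, in one of the two orders, by a nonsplit sequence*
$$0\to E\to B\to E'\to0,\qquad B\in\operatorname{add}R,\tag{2.3}$$
*in which every indecomposable summand of $B$ has nonzero maps from $E$ and to $E'$.*

Let $R_0$ be the sum of the uniserial sheaves at $\lambda_i$ of lengths $1,\dots,n_i-1$, for all $i$, whose top is a quotient of $\mathcal O$. The facets containing $R_0$ are $R_0\oplus\mathcal O(jc)\oplus\mathcal O((j+1)c)$ for $j\in\mathbb Z$. We call the one with $j=0$ the *squid*. Its quiver is $T_{\mathbf n,\mathbf 1}$ with linearly oriented tails, and the two line bundles span the double arrow.

Mutation at $\mathcal O$ replaces it by $\mathcal O(2c)$. So the element $\gamma$ of [GK21] is the twist by $\mathcal O(c)$, and it acts on $K$ by
$$\gamma x=x+(\operatorname{rk}x)\,\delta.\tag{2.4}$$
The reddening element $r$ is the shift of the cluster category [Kel11], which acts as $\tau$. Other conventions invert these elements, which does not affect our arguments.

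Let $C(\Delta)$ be the cone on $\Delta$. Its points are the formal sums $\sum a_iE_i$ with $a_i\ge0$ and $\bigoplus E_i$ rigid, and its rays are the points of $\Delta$.

### 2.3. General sheaves

If $T$ is tilting and $\operatorname{ext}(T,M)=0$, there is an exact sequence $0\to T_-\to T_+\to M\to0$ with $T_\pm\in\operatorname{add}T$. The cokernel of a general map $T_-\to T_+$ is called a *general sheaf* of class $[M]$.

We apply this to the canonical tilting bundle, the sum of the line bundles between $\mathcal O(-jc)$ and $\mathcal O((1-j)c)$. It is $G$-invariant. Any finite set of sheaves satisfies $\operatorname{ext}(T,-)=0$ once $j$ is large.

**Lemma 2.2.** *Fix such a $T$, and consider classes of sheaves with $\operatorname{ext}(T,-)=0$.*

1. *A general sheaf of class $x$ is a sum of indecomposables whose classes depend only on $x$, with no extensions between any two of them. Each summand is exceptional or has a class $\alpha$ with $\langle\alpha,\alpha\rangle\le0$.*
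2. *A rigid sheaf is isomorphic to the general sheaf of its class.*
3. *Let $E$ be exceptional with $\operatorname{ext}(T,E)=0$. Let $e_E(x)$ be the value of $\operatorname{ext}(E,M)+\operatorname{ext}(M,E)$ on a general sheaf $M$ of class $x$. Then $e_E$ is Lipschitz.*

*Proof.* Maps $T_-\to T_+$ are projective presentations over $\operatorname{End}T$. By [DF15], a general presentation is a sum of general indecomposable ones, with classes depending only on $x$ and no extensions between any two. Moreover a presentation is rigid exactly when its orbit is dense. This proves (2) and the first sentence of (1).

By [CB10], the class $\alpha$ of an indecomposable sheaf satisfies $\langle\alpha,\alpha\rangle\le1$, and if equality holds there is only one indecomposable of that class. In that case a general presentation of class $\alpha$ has a dense orbit, so it is rigid.

For (3), use two-term complexes to define $e_E$ on all of $K_0(\mathbb X)$. It is subadditive by semicontinuity, and a subadditive function on a lattice is Lipschitz. ∎

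The class map $C(\Delta)\to K$ is therefore injective. Indeed, the cones are rational, so a failure of injectivity would occur at an integral point and contradict (2).

Let $\Sigma\subset\Delta$ be the subcomplex of torsion sheaves.

**Lemma 2.3.** *The map $v:C(\Sigma)\to V$ is a piecewise linear homeomorphism. So $\Sigma\cong S^{N-3}$.*

*Proof.* The supports of the summands of a rigid object in a tube are proper cyclic intervals, and any two are nested or separated by a gap. So the object misses some simple.

Conversely, a vector $(a_{ij})$ of nonnegative integers with a zero in each tube is the dimension vector of a unique rigid representation of a union of type $A$ quivers. Finally, each element of $V$ equals $v(\sum a_{ij}[S_{ij}])$ for a unique real vector with $\min_ja_{ij}=0$ for all $i$. ∎

## 3. Type $T_{\mathbf n,\mathbf w}$ Cluster Complexes

The Euler form is positive on $C(\Delta)\setminus0$. Conversely, a general sheaf on whose class it is positive has an exceptional summand. We use these two facts to transfer a linear homotopy from $K$ to $\Delta$.

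**Theorem 3.1.** *If $\chi\le0$, the inclusion $\Sigma^G\to\Delta^G$ of fixed sets is a homotopy equivalence.*

*Proof.* Put $b=\sqrt{-\chi/2}$ and $f(x)=\|v(x)\|-b\operatorname{rk}x$. This function is subadditive. By (2.2),
$$\langle x,x\rangle=\|v(x)\|^2-b^2(\operatorname{rk}x)^2.$$
It follows that $f>0$ on $C(\Delta)\setminus0$ and that $f(E)\le1$ for exceptional $E$. Also $f(\alpha)\le0$ for the class $\alpha$ of any sheaf with $\langle\alpha,\alpha\rangle\le0$.

In particular $v$ does not vanish on $\Delta$. By Lemma 2.3 there is a unique $\rho(x)\in C(\Sigma)$ with $v(\rho(x))=v(x)$. This defines an equivariant retraction $\rho:\Delta\to\Sigma$.

We will show that for each finite $G$-invariant subcomplex $\Delta_0\supset\Sigma$, the inclusion $\Delta_0^G\to\Delta^G$ is homotopic to $\rho$. Then $\rho$ is injective on components and on all homotopy groups. It is surjective on them because it is a retraction, and Whitehead's theorem applies.

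Normalize points of $\Delta_0$ by $\sum a_i=1$, and put
$$h(x,t)=(1-t)x+t\rho(x)\in K^G,\qquad x\in\Delta_0^G,\quad0\le t\le1.$$
Along each segment $v$ is constant and the rank does not increase. So $f\circ h\ge\varepsilon$ for some $\varepsilon>0$. Choose a canonical tilting bundle $T$ with $\operatorname{ext}(T,E)=0$ for all vertices $E$ of $\Delta_0$.

Let $y$ be the value of $h$ at a rational point. Choose $M$ so that $My$ is a nonnegative integral combination of vertices of $\Delta_0$. By Lemma 2.2(1) and subadditivity, the multiplicities of the exceptional summands of a general sheaf of class $My$ add up to at least $M\varepsilon$. There are at most $N$ distinct such summands. So those of multiplicity at least $M\varepsilon/N$ form a nonempty $G$-invariant simplex $\sigma(y)$.

Each $E\in\sigma(y)$ satisfies $0\le\langle T_j,E\rangle\le(N/\varepsilon)\langle T_j,y\rangle$ for all summands $T_j$ of $T$. So $E$ belongs to a finite set independent of $y$ and $M$. Let $L$ be a common Lipschitz constant for the functions $e_E$, with $E$ in this set.

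Suppose $|y-y'|<\varepsilon/(NL)$, and use the same $M$ for both points. For $E\in\sigma(y)$ and $F\in\sigma(y')$ we have $e_E(My)=0$, so
$$\frac{M\varepsilon}N\big(\operatorname{ext}(E,F)+\operatorname{ext}(F,E)\big)\le e_E(My')\le LM|y-y'|<\frac{M\varepsilon}N.$$
Thus $E\oplus F$ is rigid.

Now triangulate $\Delta_0^G\times[0,1]$ with rational vertices and small mesh. Arrange that each simplex at $t=0$ lies in a simplex of $\Delta_0$, and that each simplex at $t=1$ is mapped by $\rho$ into a simplex of $\Sigma$. Use one $M$ for all vertices. Send a vertex with value $y$ to the barycenter of $\sigma(y)$, and extend linearly. The preceding paragraph shows that this defines a map to $\Delta^G$.

At $t=0$ and $t=1$ the class $My$ is rigid. By Lemma 2.2(2), $\sigma(y)$ is then a face of the simplex containing $y$. So the two ends of our map are linearly homotopic to the inclusion and to $\rho$. ∎

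With Lemma 2.3, this proves the simply laced cases of Theorem 1.2.

## 4. Affine Cluster Algebras

In this section $\chi>0$. The complex $\Delta$ has finitely many $\gamma$-orbits of simplices [GK21].

### 4.1. Affine associahedra are spheres

**Theorem 4.1.** *For each $k\ge1$, the map*
$$\Psi(x)=\big(\operatorname{rk}x\cdot e^{2\pi i\mu(x)/k},\ v(x)\big)\in\mathbb C\oplus V,$$
*with first component $0$ when $\operatorname{rk}x=0$, induces a $G$-equivariant homeomorphism from $\Delta/\langle\gamma^k\rangle$ to the sphere of $\mathbb C\oplus V$.*

*Proof.* The map is positively homogeneous and continuous on each cone. It vanishes only at $0$, by Lemma 2.3. Its fibers on $C(\Delta)$ are exactly the orbits of $\gamma^k$, by (2.4), Lemma 2.3 and the injectivity of the class map. The quotient is compact, so it remains to show that the image is dense.

Let $x$ be a rational class of positive rank. For large $j$, the class $x-(\operatorname{rk}x)[\mathcal O(-jc)]$ is a nonnegative combination of simple sheaves. So a multiple of $x$ is the class of a sheaf.

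Consider a general sheaf of this class. By (2.2), a summand with $\langle\alpha,\alpha\rangle\le0$ has $\alpha=a\delta$ with $a>0$. There is also a bundle summand $F$, and $\langle\alpha,F\rangle=-a\operatorname{rk}F<0$ contradicts Lemma 2.2(1). So all summands are exceptional, and $x$ lies in the image of $C(\Delta)$. ∎

Passing to infinite cyclic covers, we see that the class map identifies $\Delta\setminus\Sigma$ homeomorphically with the affine space $\{\operatorname{rk}=1\}$.

### 4.2. Polytopal realizations

**Theorem 4.2.** *For large $k$, the complex $\Delta/\langle\gamma^k\rangle$ is the boundary of a $G$-invariant simplicial polytope in $\mathbb C\oplus V$.*

*Proof.* Put $\theta=2\pi/k$ and $g(E)=\sum_F\hom(F,E)$, the sum running over the vertices $F$ of $\Sigma$. The function $g$ vanishes on bundles and is positive on torsion vertices. For a constant $A>0$, give each vertex a vector $P$ and a height $h$:
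$$\begin{array}{lll}P(E)=(\operatorname{rk}E\cdot e^{i\theta\mu(E)},v(E)),&h(E)=\theta^{-2}\operatorname{rk}E&\text{for bundles},\\[2pt]P(E)=(0,v(E)),&h(E)=A\,g(E)&\text{for torsion sheaves}.\end{array}$$
The twist $\gamma$ rotates the vectors through the angle $\theta$ and preserves the heights.

Call a pair of adjacent facets *convex* if:

- the vectors of each facet form a basis;
- the two cones lie on opposite sides of their common wall;
- the piecewise linear function with values $h$ is strictly convex across that wall.

This is an open condition. It is unaffected by linear changes of coordinates and by subtracting a linear function from $h$.

Fix representatives for the finitely many $\gamma$-orbits of adjacent pairs. Apply the linear map $(s+it,v)\mapsto s\,o+\theta^{-1}t\,\delta+v$, and subtract $\theta^{-2}s$ from the heights. As $\theta\to0$, the data converge to
$$\begin{array}{lll}P_0(E)=[E],&h_0(E)=\tfrac12\operatorname{rk}E\cdot\mu(E)^2&\text{for bundles},\\[2pt]P_0(E)=[E]-(\deg E)\delta,&h_0(E)=A\,g(E)&\text{for torsion sheaves}.\end{array}$$
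We claim that every representative is convex for these data when $A$ is large.

First, $\delta$ lies in the span of the bundle summands of any tilting sheaf $T$. To see this, resolve the sheaf of an ordinary point by $T_-\to T_+$. This map is an isomorphism near every $\lambda_i$, so $T_-$ and $T_+$ have the same torsion part, which cancels in $\delta=[T_+]-[T_-]$.

Consequently, replacing classes by the vectors $P_0$ does not change the determinant of any facet. By (2.3), adjacent cones lie on opposite sides of their wall. Also, the linear function extending $g$ on a facet vanishes on $\delta$. So the amount by which $g$ bends across a wall is $g(E)+g(E')-g(B)$, in either system of vectors.

If $E'$ is torsion, this number is positive. Each $\operatorname{Hom}(F,-)$ is left exact, and for $F=E'$ the identity does not lift to $B$. Choosing $A$ large makes all such representatives convex.

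If $E'$ is a bundle, then $E$ and $B$ are bundles too. Indecomposable bundles are stable when $\chi>0$ [GL87], so every summand $B_i$ of $B$ has slope strictly between $\mu(E)$ and $\mu(E')$. Hence
$$\sum_i\operatorname{rk}B_i\,\big(\mu(B_i)-\mu(E)\big)\big(\mu(E')-\mu(B_i)\big)>0.$$
Since rank and degree are additive, this says that $h_0(B)<h_0(E)+h_0(E')$. The claim follows, and so all adjacent pairs are convex for $(P,h)$ when $k$ is large.

The slopes of the bundles in a facet lie in an interval of bounded length. So for large $k$ the quotient is a simplicial complex, and the $\mathbb C$-components of the bundles in any facet lie in an open half plane.

Take $v_0$ in the interior of the cone spanned by the vectors $v(E)$, for $E$ a summand of $R_0$. If the cone of a facet contains $(0,v_0)$, the bundle coefficients of this point vanish, so the facet contains $R_0$. These facets are $R_0\oplus\mathcal O(jc)\oplus\mathcal O((j+1)c)$ with $j\in\mathbb Z/k$. They cover generic points near $(0,v_0)$ exactly once.

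Together with the condition on walls, this shows that the cones form a complete simplicial fan [DRS10, Section 4.5]. The function $h$ is positive and strictly convex on this fan. The required polytope is $\{h\le1\}$. ∎

## 5. Doubly Extended Cluster Algebras

Now let $\chi=0$ and $p=\operatorname{lcm}(n_i)$. We use the following facts from [LM93, LM00].

- Every indecomposable sheaf is semistable. So $\hom(E,F)=0$ for indecomposables with $\mu(E)>\mu(F)$.
- Autoequivalences of $D^b(\mathbb X)$ commute with $\tau$, and so preserve $V$ and the span of $o,\delta$.
- They act on $(p\deg,\operatorname{rk})$ through a surjection onto $\mathrm{SL}(2,\mathbb Z)$.
- They preserve the order on indecomposable objects given by shift and then slope.

Autoequivalences act on the cluster category, so they define elements of $\Gamma$.

### 5.1. Structure of the cluster modular group

For $\mu\in\mathbb P^1(\mathbb Q)$, let $\Sigma_\mu$ be the subcomplex of sheaves of slope $\mu$. Each is the image of $\Sigma_\infty=\Sigma$ under an autoequivalence. So $v:C(\Sigma_\mu)\to V$ is bijective. Put $\Delta^\circ=\Delta\setminus\bigcup\Sigma_\mu$.

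**Lemma 5.1.** *A simplex has finite link if and only if it involves at least two slopes. The space $\Delta^\circ$ is a manifold of dimension $N-1$.*

*Proof.* Powers of $\gamma$ show that a simplex of $\Sigma_\infty$ has infinite link. The same then holds in every $\Sigma_\mu$.

If $E\oplus F$ is rigid and $\mu(E)>\mu(F)$, then $\langle E,F\rangle=0$. Exceptional sheaves have $\|v\|=1$, so (2.2) bounds $|\operatorname{rk}E\deg F-\deg E\operatorname{rk}F|$ by a constant. In the link of a simplex with two slopes, rank and degree are therefore bounded, and the link is finite.

The link is itself a cluster complex [CL20]. Being finite, it is a sphere [CFZ02]. ∎

**Lemma 5.2.** *The group $\Gamma$ is generated by autoequivalences and by permutations of tails of equal length. The stabilizer of $\Sigma_\infty$ is generated by line bundle twists and these permutations. A permutation of tails acts on classes by permuting the tubes.*

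*Proof.* By Lemma 5.1, the $\Sigma_\mu$ correspond to the components of the graph of edges with infinite link. So $\Gamma$ permutes them. Autoequivalences do so transitively, and it suffices to consider $g$ with $g\Sigma_\infty=\Sigma_\infty$.

Let $T$ be the squid. In the $i$th tube, $gT$ has one summand of length $n_i-1$, and its other summands there are subquotients of that one. The shorter summands mutate as the diagonals of a polygon do. So only the longest one is joined to a bundle in the quiver.

Since $gT$ has the same quiver as $T$, these summands form a path directed away from the longest one. The arrows of such a path are surjections, so the summands have a common top. After a line bundle twist the torsion part of $gT$ is $R_0$, and after a power of $\gamma$ we have $gT=T$. Then $g$ is an automorphism of the quiver, that is, a permutation of tails.

Such a permutation commutes with $\gamma$. The canonical tilting bundles $T'$ arise from twists of the squid by mutating along each tail in order, so it permutes their summands as well. When $\operatorname{ext}(T',E)=0$, the $g$-vector of $E$ with respect to $T'$ records $[E]$ in the basis of summands. This proves the last assertion. ∎

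### 5.2. Masses and phases

For $z\in\mathbb H$ and an indecomposable sheaf $E$, define the *mass* $m_z(E)>0$ and the *phase* $\phi_z(E)\in(0,1]$ by
$$-p\deg E+z\operatorname{rk}E=\sqrt{p\operatorname{Im}z}\;m_z(E)\,e^{\pi i\phi_z(E)}.$$
The phase increases with the slope, and torsion sheaves have phase $1$. Equation (2.2) becomes
$$\langle E,F\rangle=-m_z(E)m_z(F)\sin\pi\big(\phi_z(E)-\phi_z(F)\big)+\langle v(E),v(F)\rangle.\tag{5.1}$$

The eigenvalues of $-\tau$ on $V\otimes\mathbb C$ have the form $e^{2\pi i\alpha}$ with $|\alpha|<\frac12$. Let $(-\tau)^s$ be the real orthogonal map acting on the corresponding eigenspace by $e^{2\pi i\alpha s}$. Put
$$u_z(E)=(-\tau)^{\phi_z(E)}v(E).$$
Extend the definitions to shifts of sheaves by $m_z(E[1])=m_z(E)$ and $\phi_z(E[1])=\phi_z(E)+1$. The functor $\tau^{-1}[1]$ acts on $V$ by $-\tau^{-1}$. So $m_z$ and $u_z$ are well defined on the cluster category.

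**Lemma 5.3.** *For each $g\in\Gamma$ there are a unique element $z\mapsto gz$ of $\mathrm{PSL}(2,\mathbb Z)$ and unique orthogonal maps $L_g(z)$ of $V$ such that*
$$m_{gz}(gE)=m_z(E),\qquad u_{gz}(gE)=L_g(z)\,u_z(E)$$
*for all exceptional $E$. If $g$ stabilizes $\Sigma_\infty$, then it acts on $\mathbb H$ by a translation, and $L_g(z)=g|_V$.*

*Proof.* Let $g$ be an autoequivalence with matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Replacing $(z,E)$ by $(gz,gE)$ divides $-p\deg E+z\operatorname{rk}E$ by $cz+d$. This gives the first identity, and shows that
$$\phi_{gz}(gE)-\phi_z(E)\equiv-\tfrac1\pi\arg(cz+d)\pmod 2.$$
Since $g$ preserves the order of phases and commutes with the shift, the left side is a number $\theta_g(z)$ independent of $E$. We may take
$$L_g(z)=(-\tau)^{\theta_g(z)}g|_V.\tag{5.2}$$
Line bundle twists and permutations of tails preserve phases in this sense, with $\theta_g=0$. Existence now follows from Lemma 5.2. The masses determine $gz$, and the vectors $u_z(E)$ span $V$, which gives uniqueness. ∎

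Thus $\Gamma$ acts on the bundle $\mathbb H\times V$. The kernel of $\Gamma\to\mathrm{PSL}(2,\mathbb Z)$ is finite, by Lemma 5.2.

Give $\mathbb H^*$ the horoball topology. Extend the bundle over $\infty$ as a product, and over the other cusps by equivariance. This is consistent because the stabilizer of $\infty$ acts on $V$ by constant maps. The result is the bundle $\mathcal V$ of Theorem 1.3. As for modular curves, its quotients by subgroups of finite index are Hausdorff.

### 5.3. A Fourier identity

Fix $z$, and consider a finite real combination $\sum c_iE_i$ of exceptional sheaves. Write $m_i,\phi_i,u_i$ for the data of $E_i$, and put
$$M=\sum c_im_i,\qquad Q=\sum c_im_ie^{2\pi\mathrm i\phi_i},\qquad U_k=\sum c_ie^{2\pi\mathrm ik\phi_i}u_i\quad(k\in\mathbb Z).$$
A superscript $\alpha$ denotes the component in the $e^{2\pi\mathrm i\alpha}$-eigenspace of $-\tau$. We extend $(\,,)$ to a Hermitian product, linear in the first variable, with norm $|\cdot|$.

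**Proposition 5.4.** *We have*
$$\sum_{\phi_i>\phi_j}c_ic_j\sin\pi(\phi_i-\phi_j)\,\langle E_i,E_j\rangle=\frac{|Q|^2-M^2}4+\frac2\pi\sum_\alpha\sum_{k\in\mathbb Z}\frac{\cos^2\pi\alpha}{1-4(\alpha+k)^2}\,|U_k^\alpha|^2.\tag{5.3}$$

*Proof.* The first term of (5.1) contributes
$$-\tfrac14\sum_{i,j}c_ic_jm_im_j\big(1-\cos2\pi(\phi_i-\phi_j)\big)=\tfrac14\big(|Q|^2-M^2\big).$$
For the second term, let $s=\phi_i-\phi_j\in(0,1)$. By (2.1),
$$\sin(\pi s)\,\langle v(E_i),v(E_j)\rangle=\sum_\alpha2\cos(\pi\alpha)\,\kappa_\alpha(s)\,(u_i^\alpha,u_j^\alpha),\qquad\kappa_\alpha(s)=\sin(\pi s)\,e^{-2\pi\mathrm i\alpha(s-1/2)}.$$
Extend $\kappa_\alpha$ with period $1$. It is continuous, vanishes at $0$, and satisfies $\kappa_\alpha(-s)=\overline{\kappa_\alpha(s)}$. The total contribution is real, so averaging it with its conjugate gives
$$\sum_\alpha\cos(\pi\alpha)\sum_{i,j}c_ic_j\,\kappa_\alpha(\phi_i-\phi_j)\,(u_i^\alpha,u_j^\alpha).$$
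The Fourier coefficients of $\kappa_\alpha$ are
$$\int_0^1\kappa_\alpha(s)e^{-2\pi\mathrm iks}\,ds=(-1)^k\int_{-1/2}^{1/2}\cos(\pi t)\,e^{-2\pi\mathrm i(\alpha+k)t}\,dt=\frac2\pi\,\frac{\cos\pi\alpha}{1-4(\alpha+k)^2}.$$
The Fourier series converges absolutely, and substituting it gives (5.3). ∎

Since $|\alpha|<\frac12$, the only terms on the right of (5.3) with positive coefficients are those involving $Q$ and $U_0$. For $x\in C(\Delta)$, write $m_z(x)$, $Q_z(x)$ and $u_z(x)$ for the values of $M$, $Q$ and $U_0$.

**Corollary 5.5.** *For every $z\in\mathbb H$, the map $(Q_z,u_z):C(\Delta)\to\mathbb C\oplus V$ is injective.*

*Proof.* Suppose $x$ and $x'$ have the same image, and write $x-x'=\sum c_iE_i$ with the $E_i$ distinct.

If $\phi_i>\phi_j$, then $\langle E_i,E_j\rangle=-\operatorname{ext}(E_i,E_j)\le0$. If this is nonzero, one of the two sheaves occurs only in $x$ and the other only in $x'$, so $c_ic_j<0$. Hence the left side of (5.3) is nonnegative.

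On the right side $Q=0$ and $U_0=0$, and every other coefficient is negative. So $U_k=0$ for all $k$. Distinct slopes have distinct phases modulo $1$, so $\sum_{\mu(E_i)=\mu}c_iv(E_i)=0$ for every $\mu$. Since $v$ is injective on $C(\Sigma_\mu)$, the parts of $x$ and $x'$ of each slope agree. ∎

### 5.4. The sphere bundle

Along a hyperbolic geodesic, $m_z(E)^2$ has the form $ae^t+be^{-t}$ with $a,b\ge0$ not both zero. So $z\mapsto m_z(E)$ is strictly convex. Its sublevel sets are horoballs centered at $p\mu(E)$.

Let $x\in\Delta^\circ$. Since $x$ involves two slopes, $z\mapsto m_z(x)$ is proper, and it has a unique critical point $z(x)$. Differentiation gives
$$(\operatorname{Im}z)\,\nabla\log m_z(E)=\tfrac12\big(\sin2\pi\phi_z(E),\,-\cos2\pi\phi_z(E)\big).$$
So $z(x)$ is the unique solution of $Q_z(x)=0$. By Corollary 5.5, $u_{z(x)}(x)\neq0$.

**Definition 5.6.** For $x\in\Delta^\circ$, let $\Theta(x)$ be the ray of $u_{z(x)}(x)$ in the fiber over $z(x)$. For $x\in\Sigma_\infty$, let it be the ray of $-\tau v(x)$ in the fiber over $\infty$. Define $\Theta$ on the other $\Sigma_\mu$ by equivariance.

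*Proof of Theorem 1.3.* The map $\Theta$ is well defined and equivariant by Lemma 5.3. It is bijective over each cusp by Lemma 2.3. If $\Theta(x)=\Theta(x')$ lies over $z\in\mathbb H$, we may rescale $x'$ so that $u_z(x)=u_z(x')$. Since $Q_z$ vanishes at both points, Corollary 5.5 gives $x=x'$. So $\Theta$ is injective.

We check continuity on a closed simplex. At points of $\Delta^\circ$ it follows from the continuity of the minimum of a strictly convex proper function. By equivariance, it remains to consider points $x\in\Delta^\circ$ of the simplex tending to $x_0\in\Sigma_\infty$.

Let $\eta\to0$ be the rank of $x$, and put $z=z(x)$. The equation $\operatorname{Im}Q_z(x)=0$ forces $\operatorname{Re}z$ to lie between the least and greatest values of $p\mu$ on the bundles of the simplex. So $\operatorname{Re}z$ is bounded.

In the equation $Q_z(x)=0$ the torsion terms are all positive, and they are cancelled by the bundle terms. So the degree of the torsion part of $x$ is $O(\eta(1+|z|))$. This degree tends to $\deg x_0>0$, and therefore $\operatorname{Im}z\to\infty$. Finally, $u_z(E)=-\tau v(E)$ for torsion $E$, while the bundles contribute $O(\eta)$ to $u_z(x)$. Hence $\Theta(x)\to\Theta(x_0)$.

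By Lemma 5.1 and invariance of domain, $\Theta$ maps $\Delta^\circ$ homeomorphically onto an open subset of $\mathbb H\times S^{N-3}$. The mutation class is finite, so $\Delta/\Gamma$ is compact and $\Theta(\Delta)$ is closed in $S(\mathcal V)$. Since $\mathbb H\times S^{N-3}$ is connected, $\Theta$ is surjective.

For $\Lambda$ of finite index, $\Delta/\Lambda\to S(\mathcal V)/\Lambda$ is a continuous bijection from a compact space to a Hausdorff space. So it is a homeomorphism. ∎

### 5.5. Special quotients and doubly extended associahedra

Call a subgroup $\Lambda\subset\Gamma$ of finite index *unramified* if it is torsion free and the stabilizer of each cusp acts trivially on the fiber over it. Such subgroups exist. Indeed, $\Gamma$ is virtually free, so it has a torsion free normal subgroup of finite index meeting the stabilizer of $\infty$ inside $\langle\gamma\rangle$.

Let $k_\alpha$ be the multiplicity of the eigenvalue $e^{2\pi i\alpha}$ of $-\tau$ on $V\otimes\mathbb C$.

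**Theorem 5.7.** *Let $\Lambda$ be unramified, with image of index $I$ in $\mathrm{PSL}(2,\mathbb Z)$. Then $\Delta/\Lambda$ is the sphere bundle of a vector bundle*
$$\mathcal V_0\oplus\bigoplus_{0<\alpha<1/2}\mathcal V_\alpha$$
*over the compact modular curve $\mathbb H^*/\Lambda$. Here $\mathcal V_0$ is a flat real bundle of rank $k_0$, and $\mathcal V_\alpha$ is a complex bundle of rank $k_\alpha$ and degree $-\alpha k_\alpha I/6$.*

*Proof.* The hypothesis ensures that $\mathcal V$ descends to a vector bundle. The maps $L_g(z)$ commute with $\tau$, so the bundle splits into eigenspaces. By (5.2), $g$ acts on the $\alpha$-eigenspace by $e^{-2i\alpha\arg(cz+d)}$ times a constant unitary map. For $\alpha=0$ this gives a flat bundle.

In general, write $z=s+it$. Then $g^*(ds/t)=ds/t+2\,d\arg(cz+d)$, so the connection $d+i\alpha\,ds/t$ is invariant. Its curvature is $i\alpha$ times the hyperbolic area form. In the trivializations at the cusps, its integral around a closed horocycle tends to $0$. The area of $\mathbb H/\Lambda$ is $\pi I/3$, and the Chern–Weil formula gives the degree. ∎

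*Proof of Theorem 1.4.* We recall the subgroups chosen in [GK21, Section 6.3]. Each is normal and maps isomorphically onto a free subgroup of $\mathrm{PSL}(2,\mathbb Z)$, as follows.

| Type | $\mathbf n$ | Image of $\mathcal N$ | Element of $\mathcal N$ |
|---|---|---|---|
| $D_4^{(1,1)}$ | $(2,2,2,2)$ | $\bar\Gamma(2)$ | $\gamma$ |
| $E_6^{(1,1)}$ | $(3,3,3)$ | $\bar\Gamma(3)$ | $\gamma r^2$ |
| $E_7^{(1,1)}$ | $(4,4,2)$ | $\bar\Gamma(4)$ | $\gamma$ |
| $E_8^{(1,1)}$ | $(6,3,2)$ | one of three groups of genus one and level six | $\gamma r^4$ |

The map to $\mathrm{PSL}(2,\mathbb Z)$ used there agrees with ours up to an automorphism, since both have the largest finite normal subgroup as kernel. The listed element acts by $z\mapsto z+p$, so it generates the stabilizer of $\infty$ in $\mathcal N$. Its conjugates generate the other cusp stabilizers. On $V$, the element $\gamma$ acts trivially and $r$ acts as $\tau^{\pm1}$.

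For $D_4^{(1,1)}$ and $E_7^{(1,1)}$, the group $\mathcal N$ is therefore unramified, and the modular curve is $S^2$. Flat bundles on $S^2$ are trivial. For $D_4^{(1,1)}$ we have $\tau=-1$ on $V$, so the whole bundle is flat.

For $E_7^{(1,1)}$ we have $k_0=3$, $k_{1/4}=2$ and $I=24$. So $\mathcal V_{1/4}$ has degree $-2$, and the second Stiefel–Whitney class of the sum vanishes. A real bundle of rank at least $3$ on $S^2$ with this property is trivial. This proves (1).

For $E_6^{(1,1)}$, the complex $\Delta\simeq S^5$ is simply connected. By Armstrong's theorem [Arm65], $\pi_1(\Delta/\mathcal N)$ is the quotient of $\mathcal N$ by the subgroup generated by elements with a fixed point. A nontrivial such element must fix a cusp. A cusp generator acts on the sphere over it freely, with order $3$. So the elements with fixed points are the powers of the cubes of cusp generators. The group $\bar\Gamma(3)$ has four cusp generators, subject only to their product being $1$. This proves (2).

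For $E_8^{(1,1)}$, a cusp generator acts on $V\cong\mathbb R^8$ with order $3$, and its fixed space has dimension $2$. Near a fixed point over the cusp, $S(\mathcal V)/\mathcal N$ is therefore $\mathbb R\times\mathbb C^4/\mathbb Z_3$. Three complex directions come from the fiber and one from the base, and $\mathbb Z_3$ acts freely on the unit sphere of $\mathbb C^4$. The local homology at this point has $3$-torsion, which proves (3). ∎

## 6. Non Simply Laced Types

We now finish the proofs of Theorems 1.1 and 1.2. Langlands dual types have the same cluster complex. Up to this duality, each remaining type other than the $BC$ types arises by folding tails of a simply laced quiver with the same $\chi\ge0$ [GK21].

In each case the points $\lambda_i$ can be placed so that a cyclic group $G$ of Möbius transformations permutes the tails with the required orbits. There are at most four points. With four points we need only the permutations $(12)(34)$, $(12)$ and $(123)$, each of which occurs for a suitable cross ratio.

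Let $N'$ be the folded rank, so that $\dim V^G=N'-2$. The folded seeds are the $G$-invariant facets reached from the squid by mutating whole orbits, and their cluster variables are $G$-orbits of summands [Dup08]. So the folded cluster complex $\Delta'$ is a subcomplex of $\Delta^G$, where $\Delta^G$ is triangulated by the $G$-invariant simplices.

**Lemma 6.1.** *If $\chi>0$, or if $\chi=0$ and $N'\ge4$, then $\Delta'=\Delta^G$.*

*Proof.* If $\chi>0$, let $U=(\Delta\setminus\Sigma)^G$. By Section 4.1 this is an affine space of dimension $N'-1$. If $\chi=0$, let $U=(\Delta^\circ)^G$. By Theorem 1.3 this is $\mathbb H\times S^{N'-3}$.

In both cases $U$ is a connected manifold of dimension $N'-1$. It is dense in $\Delta^G$, as one sees in the compact quotient by $\langle\gamma\rangle$ or by the centralizer of $G$, which has finite index. So any two facets of $\Delta^G$ are joined by a chain of adjacent facets, and each face of codimension one lies in exactly two facets.

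The complex $\Delta'$ contains a facet, and with each facet it contains all $N'$ neighbors. So it contains every facet. ∎

Theorem 1.2 for these types now follows from Theorem 3.1, since $\Sigma^G$ is the sphere of $V^G$. Theorem 1.1 follows by restricting the homeomorphism of Theorem 4.1 to fixed sets, and by intersecting the polytope of Theorem 4.2 with $\mathbb C\oplus V^G$.

For the $BC$ types, we use the fact that the cluster complex of an orbifold is its tagged arc complex, which does not depend on the weights of the orbifold points [FeST12]. The types $BC_n^{(4)}$ and $C_n^{(1)}$ are two weightings of a disk with two orbifold points. The element $\gamma$ is the full twist about these points in the first case and the half twist in the second. So Theorem 1.1 for $BC_n^{(4)}$ is the statement for $C_n^{(1)}$ with $k$ doubled.

Likewise, $BC_2^{(4,2)}$ and $B_2^{(2,1)}$ are two weightings of a sphere with two punctures and two orbifold points, so Theorem 1.2 holds for $BC_2^{(4,2)}$. The other doubly extended $BC$ types have rank three. ∎
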